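\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dH}{\Delta}
\DeclareMathOperator{\retr}{\mathcal R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Uniform Lipschitz clustering characterizes uniformly disconnected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a metric space admits uniformly Lipschitz retractions between its finite subset spaces if and only if it is uniformly disconnected. This answers a question of Kovalev. The distortion needed to make the space ultrametric is at most a multiple of the fifth power of the Lipschitz constant, and no power below the third suffices. We also characterize the closed subsets of the line with the Lipschitz clustering property, and show that a complete space with this property is either purely $1$-unrectifiable or locally quasiconvex.
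\end{abstract}

\maketitle

\section{Introduction}

The nonempty subsets of a metric space $X$ with at most $n$ points form a metric space $X(n)$ under the Hausdorff distance. A Lipschitz retraction $X(n)\to X(m)$ is a stable rule for replacing $n$ data points by at most $m$ cluster centers. Following Kovalev~\cite{Kovalev2021}, we say that $X$ has the Lipschitz Clustering Property (LCP) if such retractions exist for all $n>m\ge 1$. This paper determines when their Lipschitz constants can be kept bounded.

It was proved in~\cite[Theorem 3.1 and Corollary 3.3]{Kovalev2021} that ultrametric spaces admit retractions with Lipschitz constants arbitrarily close to $1$, and consequently that uniformly disconnected spaces admit a uniformly Lipschitz family of retractions. The converse was left as~\cite[Question 7.1]{Kovalev2021}. Akofor and Kovalev~\cite[Corollary 5.2]{AkoforKovalev} had shown that the constants grow at least linearly in $n$ if $X$ contains a bi-Lipschitz copy of an interval. For normed spaces this lower bound was recently matched up to a logarithm~\cite{Kovalev2026}. The argument of~\cite{AkoforKovalev} is topological and needs the interval, whereas a space that is not uniformly disconnected may well be countable.

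Our main result, Theorem~\ref{thm:main}, proves the converse for all metric spaces. If every $X(n)$ admits an $L$-Lipschitz retraction onto $X(n-1)$, then $X$ is bi-Lipschitz equivalent to an ultrametric space with distortion at most $500(L+1)^5$. The hypothesis cannot be restricted to infinitely many $n$ (Example~\ref{ex:subsequence}). The distortion can be of order $L^3$ (Example~\ref{ex:cubic}); we do not know the best exponent.

Section~\ref{sec:linear} treats subsets of $\mathbb R$, where the best exponent is $2$. Theorem~\ref{thm:linear} describes the closed subsets of $\mathbb R$ with the LCP in terms of their gaps, which settles~\cite[Question 7.4]{Kovalev2021} for closed sets.

Section~\ref{sec:quasiconvex} strengthens the other main result of~\cite{Kovalev2021}, that an LCP space containing a bi-Lipschitz copy of an interval is locally quasiconvex. By Theorem~\ref{thm:quasiconvex}, any nonconstant rectifiable curve can replace the interval, and in a complete space so can any rectifiable set of positive length. We also show that path-connected LCP spaces have bounded turning, answering~\cite[Question 7.3]{Kovalev2021}. Some remaining problems are collected in Section~\ref{sec:questions}.

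\section{Definitions and preliminary results}\label{sec:prelim}

Throughout, $(X,d)$ is a metric space with at least two points, $B(x,r)$ is a closed ball, and $\dH$ is the Hausdorff metric. A \emph{retraction} $X(n)\to X(m)$ is a map that fixes every element of $X(m)$. As in~\cite{Kovalev2026}, we write $\Lambda_{n,m}(X)$ for the infimum of the Lipschitz constants of such retractions, with $\inf\varnothing=\infty$. Let
\[
\Lambda_n(X)=\Lambda_{n,n-1}(X),\qquad \Lambda(X)=\sup_{n\ge 2}\Lambda_n(X).
\]

\begin{definition}
An \emph{$s$-chain} with $N$ steps is a sequence $x_0,\dots,x_N$ in $X$ with $d(x_{i-1},x_i)\le s$ for all $i$. The least number of steps in an $s$-chain from $x$ to $y$ is denoted by $D_s(x,y)\in[0,\infty]$. Let $u(X)\in[1,\infty]$ be the least constant such that, for every $s>0$, all $s$-chains have diameter at most $u(X)s$. The space $X$ is \emph{uniformly disconnected} if $u(X)<\infty$.
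\end{definition}

The space is ultrametric exactly when $u(X)=1$. Whenever $u(X)$ is finite, the function $\sigma(x,y)=\inf\{s\colon D_s(x,y)<\infty\}$ is an ultrametric, and
\begin{equation}\label{eq:subdominant}
\sigma\le d\le u(X)\,\sigma;
\end{equation}
see also~\cite[Chapter 15]{DavidSemmes}.

For $A\in X(n)$, let $\delta_n(A)$ be the least distance between distinct points of $A$ if $|A|=n$, and let $\delta_n(A)=0$ otherwise. The function $\delta_n$ is $2$-Lipschitz. We use two known facts about it.

\begin{lemma}\cite[Lemma 3.2]{AkoforKovalev}\label{lem:displacement}
An $L$-Lipschitz retraction $\retr\colon X(n)\to X(n-1)$ satisfies $\dH(\retr(A),A)\le (L+1)\delta_n(A)$ for all $A\in X(n)$.
\end{lemma}

\begin{lemma}\cite[Lemmas 2.5 and 4.1]{Kovalev2021}\label{lem:matching}
If $A,B\in X(n)$ and $\delta_n(A)>2\dH(A,B)$, then both sets have $n$ points, which can be enumerated so that $d(a_i,b_i)\le\dH(A,B)$ for all $i$. For $X\subset\mathbb R$ the increasing enumerations have this property.
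\end{lemma}

In the other direction, if a map $\retr$ moves every $A\in X(n)$ by at most $M\delta_n(A)$, then the triangle inequality gives
\begin{equation}\label{eq:far-sets}
\dH(\retr(A),\retr(B))\le (1+2cM)\dH(A,B)\quad\text{if }\ \delta_n(A),\delta_n(B)\le c\dH(A,B).
\end{equation}

The next lemma turns a retraction into a deformation, driven by an auxiliary point $z$ that moves far away from the set being deformed. For two-point sets this idea appears in the proof of~\cite[Theorem 5.1]{Kovalev2021}. A fixed auxiliary point is used in the proof of~\cite[Theorem 5.1]{AkoforKovalev}.

\begin{lemma}\label{lem:deformation}
Let $n\ge2$, $L\ge 1$, $\delta>0$, and $\rho=(L+1)\delta$. Suppose that $Y,Z\subset X$ satisfy $\dist(Y,Z)>3\rho$, and that $P\subset Z$ is a nonempty finite set whose points are more than $2\rho$ apart. Let $m=n+|P|$ and let $\retr\colon X(m+1)\to X(m)$ be an $L$-Lipschitz retraction. For $z\in Z$ and $A\in Y(n)$ with $\delta_n(A)\le\delta$, define
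\[
H(A,z)=\{w\in\retr(A\cup P\cup\{z\})\colon \dist(w,Y)\le\rho\}.
\]
Then:
\begin{enumerate}[(a)]
\item $\dH(H(A,z),A)\le\rho$ and $|H(A,z)|\le n$;
\item $H(A,z)=A$ if $|A|<n$ or $z\in P$;
\item $|H(A,z)|\le n-1$ if $\dist(z,P)>2\rho$;
\item $\dH(H(A,z),H(A',z'))\le Lt$ if $\max(\dH(A,A'),d(z,z'))\le t\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $E=A\cup P\cup\{z\}$ has $\delta_{m+1}(E)\le\delta$, so $\dH(\retr(E),E)\le\rho$ by Lemma~\ref{lem:displacement}. The $\rho$-neighborhoods of $Y$ and $Z$ are more than $\rho$ apart. Therefore $H(A,z)$ is within Hausdorff distance $\rho$ of $A$, and the rest of $\retr(E)$ is within Hausdorff distance $\rho$ of $P\cup\{z\}$. This rest has at least $|P|$ points, and at least $|P|+1$ points if $\dist(z,P)>2\rho$. This proves (a) and (c).

In case (b) we have $|E|\le m$, hence $\retr(E)=E$. In case (d) the two values of $\retr$ are at distance at most $Lt\le\rho$, so a point of either one that lies near $Y$ can only be matched with a point near $Y$.
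\end{proof}

It follows that one long chain forces the existence of chains everywhere in $X$.

\begin{lemma}\label{lem:bridge}
Suppose there is an $L$-Lipschitz retraction $X(4)\to X(3)$. Let $0<s\le\delta$ and $\rho=(L+1)\delta$. If $X$ contains an $s$-chain of diameter at least $14\rho$, then any two points $p,q$ with $d(p,q)\le\delta$ are joined by an $Ls$-chain that stays within distance $\rho$ of $\{p,q\}$.
\end{lemma}

\begin{proof}
The given chain has a point $z_0$ with $d(z_0,p)\ge7\rho$, and it has a point at distance at least $7\rho$ from $z_0$. Follow the chain from $z_0$ toward that point, stopping at the first $z_N$ with $d(z_0,z_N)>2\rho$. Since $s\le\delta\le\rho/2$, the set $Z=\{z_0,\dots,z_N\}$ is at distance at least $4\rho$ from $Y=\{p,q\}$.

Apply Lemma~\ref{lem:deformation} with $n=2$ and $P=\{z_0\}$. The sets $H(Y,z_j)$ form an $Ls$-chain in $X(2)$ from $\{p,q\}$ to a singleton. Starting at $p$, choose in each of these sets a point nearest to the previous choice. Do the same starting at $q$. The two resulting $Ls$-chains end at the same point.
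\end{proof}

\section{Uniformly disconnected spaces}\label{sec:main}

\begin{theorem}\label{thm:main}
For every metric space $X$ and all $n>m\ge1$,
\begin{equation}\label{eq:main}
\Lambda_{n,m}(X)\le u(X)\le 500\,(\Lambda(X)+1)^5 .
\end{equation}
Consequently, the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is uniformly disconnected;
\item there are uniformly Lipschitz retractions $X(n)\to X(m)$, $n>m\ge1$;
\item there are uniformly Lipschitz retractions $X(n)\to X(n-1)$, $n\ge2$.
\end{enumerate}
When $u(X)<\infty$, the retractions can be chosen $u(X)$-Lipschitz.
\end{theorem}

The substance of the theorem is the second inequality in~\eqref{eq:main}. Its proof needs a discrete form of the obstruction used in~\cite{AkoforKovalev}: for even $k$, the space of subsets of $[0,1]$ that contain both endpoints and at most $k$ other points does not retract onto the corresponding space for $k-1$. These spaces are the higher-dimensional dunce hats of~\cite{AMS}. We need a version that tolerates jumps of a size independent of $k$.

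\begin{lemma}\label{lem:parity}
Let $k\ge2$ be even and $N\ge5k$. Let $g\colon\{0,\dots,J\}\to\{0,\dots,N\}$ satisfy $g(0)=0$, $g(J)=N$, and $|g(i)-g(i-1)|\le1$ for all $i$. Let $\mathcal S$ be the family of all $S\subset\{0,\dots,J\}$ with $0,J\in S$ and $|S|\le k+2$. There is no map $F\colon\mathcal S\to\mathbb Z(k+1)$ such that:
\begin{enumerate}[(i)]
\item $0,N\in F(S)$ for all $S$;
\item $F(S)=g(S)$ if $|S|\le k+1$;
\item $\dH(F(S),F(S'))\le1$ if $\dH(S,S')\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F$ exists. For $l\in\{k-1,k\}$, give the simplex
\[
\Sigma_l=\{t\in\mathbb R^l\colon 0\le t_1\le\dots\le t_l\le J\}
\]
its standard (Freudenthal) triangulation. The $l$-simplices are $[v^0,\dots,v^l]$, where the $v^j$ are lattice points of $\Sigma_l$ and the differences $v^j-v^{j-1}$ run through the standard basis in some order. We always list the vertices of a simplex in coordinatewise increasing order. To a vertex $v$ attach the sets $S(v)=\{0,v_1,\dots,v_l,J\}$ and $F_v=F(S(v))$. By (iii), $\dH(F_v,F_w)\le1$ whenever $v$ and $w$ belong to a common simplex.

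For $1\le j\le k-1$ let $W_j=\{5j-3,5j-2,5j-1,5j\}$. The sets $\{0\},W_1,\dots,W_{k-1},\{N\}$ are at mutual distances at least $2$. Call $v$ \emph{regular} if $F_v$ meets every $W_j$. In that case, by (i) and $|F_v|\le k+1$, the set $F_v$ consists of $0$, $N$, and exactly one point $b_j(v)$ of each $W_j$. Regular vertices of a common simplex satisfy $|b_j(v)-b_j(w)|\le1$. Let $\chi_j(v)=1$ if $b_j(v)\ge5j-1$, and $\chi_j(v)=0$ otherwise.

Call a $(k-1)$-simplex $[v^0,\dots,v^{k-1}]$ \emph{marked} if its vertices are regular and $\chi_j(v^{j-1})\ne\chi_j(v^j)$ for every $j$. For a marked simplex,
\begin{equation}\label{eq:crossing}
\{b_j(v^{j-1}),b_j(v^j)\}=\{5j-2,5j-1\},\qquad 1\le j\le k-1.
\end{equation}

Consider a $k$-simplex with a marked facet. For each of its vertices $w$ and each $j$, the set $F_w$ has a point within distance $1$ of $5j-2$, by~\eqref{eq:crossing}. So all its vertices are regular. On this simplex, the indicator function of the marked facets is the mod $2$ cup product of the coboundaries of $\chi_1,\dots,\chi_{k-1}$, and hence is a cocycle. Thus every $k$-simplex has an even number of marked facets. Summing over all $k$-simplices, we find that $\partial\Sigma_k$ contains an even number of marked simplices.

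The boundary $\partial\Sigma_k$ consists of the $k+1$ faces $\{t_i=t_{i+1}\}$, $0\le i\le k$, where $t_0=0$ and $t_{k+1}=J$. Deleting the redundant coordinate identifies each face with $\Sigma_{k-1}$. This identification preserves the triangulation, the order of vertices, and the sets $S(v)$. Since $k+1$ is odd, we reach a contradiction once we show that $\Sigma_{k-1}$ has an odd number of marked simplices.

On $\Sigma_{k-1}$ we have $F_v=\{0,g(v_1),\dots,g(v_{k-1}),N\}$ by (ii). The sets
\[
E_j=\big\{e\in\{1,\dots,J\}\colon \{g(e-1),g(e)\}=\{5j-2,5j-1\}\big\}
\]
are disjoint. Each has odd cardinality, because $g$ goes from $0$ to $N$. In a marked simplex, the passage from $v^{j-1}$ to $v^j$ raises one coordinate from some value $e_j-1$ to $e_j$, and~\eqref{eq:crossing} shows that $e_j\in E_j$.

Conversely, every $(e_1,\dots,e_{k-1})\in\prod_j E_j$ arises from exactly one simplex. Indeed, $v^0$ must be the increasing arrangement of the distinct numbers $e_j-1$, and the $j$th step must raise the coordinate whose initial value is $e_j-1$. This simplex lies in $\Sigma_{k-1}$ and is marked. So the number of marked simplices is $\prod_j|E_j|$, which is odd.
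\end{proof}

To apply Lemma~\ref{lem:parity}, we need a chain that carries few well-separated points compared with the number of steps needed to cross it. The following proposition finds one by two extremal choices.

\begin{proposition}\label{prop:chains}
Suppose that for every $n\ge 2$ there is an $L$-Lipschitz retraction $X(n)\to X(n-1)$. Let $K=L+1$ and $\beta\ge K^2$. Suppose also that any two points $p,q$ with $d(p,q)\le K^2$ are joined by a $1$-chain that stays within distance $\beta$ of $\{p,q\}$. Then every $1$-chain in $X$ has diameter at most $500K\beta$.
\end{proposition}

\begin{proof}
Note that $K\ge2$. Let $\delta=18\beta$ and $\rho=K\delta$. If the conclusion fails, there is a $1$-chain $\Gamma$ whose endpoints are more than $26\rho$ apart.

\textsc{Step 1}: the auxiliary chain. Let $N$ be the least number of steps in a $K$-chain whose endpoints are at distance at least $3\rho$. It is finite because of $\Gamma$, and $N\ge3\rho/K=54\beta>80$. Fix such a chain $z_0,\dots,z_N$, and let $Z$ be the set of its points. By minimality, $Z\subset B(z_0,4\rho)$. Choose an endpoint $x$ of $\Gamma$ with $d(x,z_0)>13\rho$.

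\textsc{Step 2}: the main chain. Consider the $K^2$-chains that start at $x$ and end at a point $y$ satisfying
\begin{equation}\label{eq:alternatives}
d(x,y)\ge5\rho\qquad\text{or}\qquad D_{K^2}(x,y)\ge3N.
\end{equation}
The chain $\Gamma$, started at $x$, is one of them. Choose one with the fewest steps, say $x=y_0,\dots,y_M=y$. Minimality gives $D_{K^2}(x,y_i)=i$ for all $i$, and no $y_i$ with $i<M$ satisfies~\eqref{eq:alternatives}. Hence $M\le3N$, and $d(x,y_i)<5\rho$ for $i<M$.

Join each $y_{i-1}$ to $y_i$ by a $1$-chain as in the hypothesis. The concatenation is a $1$-chain $x=x_0,\dots,x_J=y$; let $Y$ be the set of its points. Each point of $Y$ is within distance $\beta$ of some $y_i$. Therefore $Y\subset B(x,6\rho)$, and $\dist(Y,Z)>3\rho$.

Let $k$ be the largest even integer with $5k\le N$. Then
\[
\frac{M}{k+1}\le\frac{3N}{N/5-1}\le16.
\]
Among any $k+2$ points of $Y$ there are thus two that lie within distance $\beta$ of points $y_i,y_{i'}$ with $|i-i'|\le16$. It follows that
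\[
\delta_{k+2}(A)\le2\beta+16K^2\le\delta\qquad\text{for all }A\in Y(k+2).
\]
Lemma~\ref{lem:deformation} now applies with $n=k+2$ and $P=\{z_0\}$. The map $G(A)=H(A,z_N)$ sends $Y(k+2)$ to $X(k+1)$ and fixes the elements of $Y(k+1)$. It also satisfies
\begin{equation}\label{eq:G}
\dH(G(A),G(A'))\le K\qquad\text{if }\dH(A,A')\le1.
\end{equation}

\textsc{Step 3}: control of the endpoints. We claim that there are sets $U\ni x$ and $V\ni y$ such that $D_K\ge N$ on $U\times V$, and $G(A)$ meets both $U$ and $V$ whenever $x,y\in A$.

If $d(x,y)\ge5\rho$, take $U=B(x,\rho)$ and $V=B(y,\rho)$. Then $\dist(U,V)\ge3\rho$, so $D_K\ge N$ on $U\times V$ by the definition of $N$. The second property follows from Lemma~\ref{lem:deformation}(a).

Otherwise $D_{K^2}(x,y)\ge3N$, and we take
\[
U=\{w\colon D_{K^2}(x,w)\le N\},\qquad V=\{w\colon D_{K^2}(y,w)\le N\}.
\]
Then $D_K\ge D_{K^2}\ge N$ on $U\times V$. By Lemma~\ref{lem:deformation}(b) and (d), the sets $H(A,z_j)$ form a $K^2$-chain with $N$ steps from $A$ to $G(A)$. Choosing nearest points successively, we join each point of $A$ to a point of $G(A)$ by a $K^2$-chain with $N$ steps. This proves the claim.

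\textsc{Step 4}: the contradiction. Define $h\colon X\to\{0,\dots,N\}$ by
\[
h(w)=\min\Big(N,\ \inf_{w'\in U}D_K(w',w)\Big).
\]
Then $h=0$ on $U$ and $h=N$ on $V$, and the values of $h$ at two points within distance $K$ differ by at most $1$. Let
\[
g(i)=h(x_i),\qquad F(S)=h\big(G(\{x_i\colon i\in S\})\big).
\]
Property (i) of Lemma~\ref{lem:parity} holds by Step 3. Property (ii) holds because $G$ fixes the elements of $Y(k+1)$, and (iii) follows from~\eqref{eq:G}. This contradicts Lemma~\ref{lem:parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the second inequality in~\eqref{eq:main}, assume $\Lambda(X)<\infty$, take $L>\Lambda(X)$, and let $K=L+1$. We claim that every $K^{-1}$-chain has diameter at most $500K^4$. This is clear unless some such chain has diameter at least $14K^3$. In that case Lemma~\ref{lem:bridge}, with $s=K^{-1}$ and $\delta=K^2$, verifies the hypothesis of Proposition~\ref{prop:chains} with $\beta=K^3$, and the claim follows. Applying the claim to every rescaling of $X$ gives $u(X)\le500K^5$. Now let $L\to\Lambda(X)$.

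For the first inequality and the last assertion, \eqref{eq:subdominant} shows that it suffices to construct $1$-Lipschitz retractions when $X$ is ultrametric. This is an instance of the known fact that proximal subsets of ultrametric spaces are $1$-Lipschitz retracts (see~\cite{Ishiki}, and compare~\cite[Theorem 2.9]{BDHM}). We include the short argument.

For each $r\ge0$ the closed balls of radius $r$ partition $X$. Choose a point $c(Q)\in Q$ for every ball $Q$. Let $r(A)$ be the least $r\ge0$ for which $A$ meets at most $m$ balls of radius $r$, and define
\[
\retr(A)=\{c(B(a,r(A)))\colon a\in A\}.
\]
This is a retraction onto $X(m)$ with $\dH(\retr(A),A)\le r(A)$. Let $\eta=\dH(A,A')$. If $\eta\ge\max(r(A),r(A'))$, then $\dH(\retr(A),\retr(A'))\le\eta$ because $\dH$ is an ultrametric. Otherwise, note that $A$ and $A'$ meet the same balls of every radius $r\ge\eta$. This gives $r(A)=r(A')>\eta$ and $\retr(A)=\retr(A')$.
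\end{proof}

Three examples show the limits of possible improvements to Theorem~\ref{thm:main}.

\begin{example}\label{ex:cycle}
The first inequality in~\eqref{eq:main} is sharp up to a constant factor. The cycle $X=\mathbb Z/N\mathbb Z$, $N\ge4$, with its graph metric has $u(X)=\lfloor N/2\rfloor$, while $\Lambda_2(X)\ge N/3$. Indeed, a retraction $X(2)\to X$ with Lipschitz constant less than $N/3$ would extend, affinely on the triangles of the standard triangulation, to a symmetric continuous map $(\mathbb R/N\mathbb Z)^2\to\mathbb R/N\mathbb Z$ that sends $(t,t)$ to $t$. This is impossible by the classical observation that a symmetric map has even degree on the diagonal.
\end{example}

\begin{example}\label{ex:cubic}
For every integer $R\ge2$ there is a finite metric space $X$ such that
\[
u(X)\ge R^3/2\qquad\text{and}\qquad\Lambda_{n,m}(X)\le11R\quad\text{for all }n>m\ge1.
\]
Hence the exponent $5$ in~\eqref{eq:main} cannot be replaced by any number less than $3$.

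Let $T=R\,3^R$, $\epsilon=1/(R(1+T))$, and $X=[0,T]\cap\epsilon\mathbb Z$. The function $\phi(x)=R^2\log(R+x)$ is $R$-Lipschitz on $[0,\infty)$. Define
\[
d(x,y)=\min(|x-y|/\epsilon,\,R)+R\min(|x-y|,\,R)+|\phi(x)-\phi(y)|.
\]
Consecutive points are at distance between $1$ and $2$, and $R^3\le\diam X\le3R^3$. In particular, $u(X)\ge R^3/2$.

Write $\dH_e$ for the Euclidean Hausdorff distance. Given $A\in X(n)$, choose $A^*\in X(m)$ that minimizes $\dH_e(A,A^*)$, and let $\theta(A)=\max(1,\dH_e(A,A^*))$. Define $\retr(A)$ by dividing the points of $A^*$ by $\theta(A)$ and rounding down to $\epsilon\mathbb Z$. This is a retraction onto $X(m)$, and $\dH_e(\retr(A),A/\theta(A))\le2$.

Let $A\ne A'$, and put $\eta=\dH(A,A')\ge1$ and $e=\dH_e(A,A')$. The numbers $\theta=\theta(A)$ and $\theta'=\theta(A')$ differ by at most $e$. For any $w\in\retr(A)$ there are $x\in A$, $x'\in A'$, and $w'\in\retr(A')$ with
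\[
|w-x/\theta|\le2,\qquad|x-x'|\le e,\qquad|w'-x'/\theta'|\le2.
\]
It suffices to show that $d(w,w')\le11R\eta$.

If $\eta<R$, then $e\le\epsilon R$, so $|w-w'|\le4+(1+T)e\le5$. Hence $d(w,w')\le R+2R|w-w'|\le11R$.

If $R\le\eta<R^2$, then $e\le\eta/R$. Since $|\phi(x/\theta)-\phi(x/\theta')|\le R^2|\log\theta-\log\theta'|\le R^2e$, we obtain
\[
d(w,w')\le R+R^2+R(4+e)+R^2e\le(6+2R)\eta\le 5R\eta.
\]

If $\eta\ge R^2$, then $d(w,w')\le\diam X\le3R\eta$.

Finally, $(X,d/2)$ satisfies the hypothesis of Proposition~\ref{prop:chains} with $L=11R$ and $\beta=K^2$. So for this value of $\beta$ the proposition is sharp up to a constant factor.
\end{example}

We will use the estimate
\begin{equation}\label{eq:integers}
\Lambda_n(\{0,1,\dots,N\})\le4n-3,
\end{equation}
which is realized by the explicit retraction of~\cite[Proposition 4.2 and Corollary 4.3]{Kovalev2021}.

\begin{example}\label{ex:subsequence}
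There is a space $X$ with $u(X)=\infty$ and $\Lambda_n(X)\le13$ for infinitely many $n$.

Starting with $r_1=1$, define finite spaces $X_j$ inductively. Let $n_j=2+\sum_{i<j}|X_i|$. Choose $\alpha_j\in(0,1)$ with $(4n_j)^{\alpha_j}\le2$, and then $N_j\in\mathbb N$ with $N_j^{\alpha_j}\ge j$. Let $X_j=\{0,\dots,N_j\}$ with the metric $r_j(|x-y|/N_j)^{\alpha_j}$, and let $r_{j+1}$ be its least positive distance. On the disjoint union $X$ of these spaces, put $d(x,y)=r_j$ when $x\in X_j$, $y\in X_i$, and $i>j$. Then $u(X)\ge j$ for every $j$.

Let $n=n_j$. For a set $A$ with $n$ points, let $i$ be the largest index such that $A$ has at least two points in $\bigcup_{l\ge i}X_l$. Then $i\ge j$ and $\delta_n(A)\le r_i$. Put $k=|A\cap X_i|$, so that $1\le k\le n_i$. If $k=1$, delete the unique point of $A$ in $\bigcup_{l>i}X_l$. If $k\ge2$, apply to $A\cap X_i$ a $2$-Lipschitz retraction $X_i(k)\to X_i(k-1)$, which exists by~\eqref{eq:integers} and the choice of $\alpha_i$. This defines a retraction $\retr\colon X(n)\to X(n-1)$. By Lemma~\ref{lem:displacement} it moves $A$ by at most $3\delta_n(A)$.

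If $\delta_n(A)>2\dH(A,B)$, the matching in Lemma~\ref{lem:matching} moves points by less than $r_i$. Hence $B$ has the same $i$ and $k$ as $A$, and $\dH(\retr(A),\retr(B))\le2\dH(A,B)$. The same holds with $A$ and $B$ exchanged. In the remaining case, \eqref{eq:far-sets} gives the constant $13$.
\end{example}

\section{Linear sets}\label{sec:linear}

A \emph{gap} of a closed set $X\subset\mathbb R$ is a bounded component of $\mathbb R\setminus X$. The following theorem says that $X$ has the LCP precisely when it is uniformly disconnected at those scales which occur as lengths of gaps.

\begin{theorem}\label{thm:linear}
For a closed set $X\subset\mathbb R$ the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ has the LCP;
\item there is a Lipschitz retraction $X(4)\to X(3)$;
\item there is $C\ge2$ such that, whenever $X$ has a gap of length $g$, every $(g/C)$-chain in $X$ has diameter at most $Cg$.
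\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Suppose (b) holds with a constant $L$, and let $C=14(L+1)$. If (c) failed for a gap $(p,q)$ of length $g$, then Lemma~\ref{lem:bridge}, with $\delta=g$ and $s=g/C$, would join $p$ to $q$ by a chain with steps shorter than $g$. This is impossible.

Assume (c). For $x,y\in X$ let $\kappa(x,y)$ be the length of the longest gap between $x$ and $y$, or $0$ if there is none. The function $\kappa$ satisfies the ultrametric inequality, and $\kappa(x,y)\le|x-y|$. If $t>0$ and $\kappa(x,y)\le t$, then a $t$-chain joins $x$ to $y$. Thus, for every gap length $g$,
\begin{equation}\label{eq:gap-condition}
\kappa(x,y)\le g/C\implies|x-y|\le Cg.
\end{equation}

Fix $n\ge2$. We define $\retr\colon X(n)\to X(n-1)$ by combining the formula of~\cite[Proposition 4.2]{Kovalev2021} with two roundings. Let $\retr(A)=A$ if $|A|<n$. For $A=\{a_1<\dots<a_n\}$, let
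\[
g=g(A)=\min_i\kappa(a_i,a_{i+1})\le\delta_n(A).
\]
Call $i$ a \emph{link} if $\kappa(a_i,a_{i+1})\le Cg$. Fix an index $l$ that attains $g$; it is a link. By~\eqref{eq:gap-condition},
\begin{equation}\label{eq:nonlink}
\delta_n(A)\le a_{l+1}-a_l\le C\kappa(a_i,a_{i+1})\qquad\text{if $i$ is not a link}.
\end{equation}
Applying this to a closest pair of points of $A$, unless that pair is itself a link, we see that some link $i$ has $a_{i+1}-a_i\le C\delta_n(A)$.

Let $a_i'=\min\{x\in X\colon\kappa(x,a_i)\le g/C\}$ if $g>0$, and $a_i'=a_i$ if $g=0$. Then $a_1'<\dots<a_n'$ and $0\le a_i-a_i'\le Cg$. Consequently
\[
\mu(A):=\min\{a'_{i+1}-a'_i\colon i\text{ is a link}\}\le2C\delta_n(A).
\]
For each $i$, let $i_0\le i$ be the least index such that $i_0,\dots,i-1$ are all links. Put
\[
a_i''=a_i'-(i-i_0)\mu(A),\qquad a_i^*=\max\big(X\cap(-\infty,a_i'']\big).
\]
The point $a_i''$ lies between $a'_{i_0}$ and $a_i'$, where all gaps have length at most $Cg$. Hence $0\le a_i''-a_i^*\le Cg$. A link that attains $\mu(A)$ has $a_i''=a_{i+1}''$. Therefore the set $\retr(A)=\{a_1^*,\dots,a_n^*\}$ belongs to $X(n-1)$, and
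\[
\dH(\retr(A),A)\le2Cg+(n-1)\mu(A)\le2Cn\,\delta_n(A).
\]

Let $\eta=\dH(A,B)>0$. By~\eqref{eq:far-sets}, it is enough to prove a Lipschitz estimate when one of $\delta_n(A),\delta_n(B)$ exceeds $(C^3+2)\eta$. Then both exceed $C^3\eta$, and $B=\{b_1<\dots<b_n\}$ with $|a_i-b_i|\le\eta$. The ultrametric inequality yields
\begin{equation}\label{eq:kappa-stable}
\max(\kappa(a_i,a_{i+1}),\eta)=\max(\kappa(b_i,b_{i+1}),\eta)\qquad\text{for all }i.
\end{equation}

\textsc{Case 1}: $\max(g(A),g(B))\ge C\eta$. By~\eqref{eq:kappa-stable}, the sets $A$ and $B$ have the same value of $g$ and the same links. Since $\kappa(a_i,b_i)\le\eta\le g/C$, we have $a_i'=b_i'$ for all $i$. Hence $\retr(A)=\retr(B)$.

\textsc{Case 2}: $\max(g(A),g(B))<C\eta$. In either set, links have $\kappa<C^2\eta$, while non-links have $\kappa>C^2\eta$ by~\eqref{eq:nonlink}. So~\eqref{eq:kappa-stable} again shows that the links are the same. Now $|a_i'-b_i'|\le2C^2\eta$, hence $|\mu(A)-\mu(B)|\le4C^2\eta$, and
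\[
|a_i^*-b_i^*|\le2C^2\eta+4(n-1)C^2\eta+C^2\eta\le4nC^2\eta.
\]

Thus $\retr$ is Lipschitz. Composing these retractions proves (a).
\end{proof}

\begin{example}
A Cantor set of positive measure has arbitrarily short gaps, so it violates (c) near a density point. It therefore lacks the LCP, as was expected in~\cite[Question 7.4]{Kovalev2021}.

On the other hand, construct a Cantor set by dividing each interval into $2j+1$ equal parts at step $j$ and keeping the odd-numbered parts. This set satisfies (c) with $C=2$, but is not uniformly disconnected. By Theorems~\ref{thm:main} and~\ref{thm:linear}, it has the LCP with unbounded Lipschitz constants.
\end{example}

For subsets of the line we can determine the best exponent in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:quadratic}
Every $X\subset\mathbb R$ satisfies $u(X)\le80(\Lambda(X)+1)^2$. The set $X=\{0,1,\dots,N\}$ has $u(X)=N$ and $\Lambda(X)\le4\sqrt N+1$.
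\end{proposition}

\begin{proof}
Let $L>\Lambda(X)$. Suppose that, after rescaling and translation, $X$ contains a $1$-chain $0=x_0<\dots<x_J=T$ with $T>80L(L+1)$. Let $N=\lfloor T/(2L)\rfloor$, and let $k$ be the largest even integer with $5k\le N$. Then $k\ge2$ and $T/(k+1)\le20L$. Take an $L$-Lipschitz retraction $\retr\colon X(k+2)\to X(k+1)$. By Lemma~\ref{lem:displacement}, it moves subsets of the chain by at most $20L(L+1)<T/4$.

Let $h(w)$ be the integer $\lceil(w-T/4)/L\rceil$, truncated to the range $[0,N]$. Then $h=0$ on $(-\infty,T/4]$ and $h=N$ on $[3T/4,\infty)$. The maps $g(i)=h(x_i)$ and $F(S)=h(\retr(\{x_i\colon i\in S\}))$ contradict Lemma~\ref{lem:parity}. This proves the first assertion.

For the second, use~\eqref{eq:integers} when $n\le\sqrt N+1$. For larger $n$, delete one point of a closest pair from each $n$-point set. This moves a set by at most $N/(n-1)\le\sqrt N$. Since distinct sets are at distance at least $1$, the Lipschitz constant is at most $1+2\sqrt N$.
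\end{proof}

\section{Quasiconvexity and bounded turning}\label{sec:quasiconvex}

A metric space $X$ is \emph{purely $1$-unrectifiable} if every Lipschitz map from a subset of $\mathbb R$ into $X$ has image of zero Hausdorff measure $\mathcal H^1$. The next theorem extends~\cite[Theorem 5.1]{Kovalev2021}, which assumes that $m=3$ and that $X$ contains a bi-Lipschitz copy of an interval.

\begin{theorem}\label{thm:quasiconvex}
Suppose that for some $m\ge3$ there is an $L$-Lipschitz retraction $X(m+1)\to X(m)$, and that one of the following holds:
\begin{enumerate}[(i)]
\item $X$ contains a nonconstant rectifiable curve;
\item $X$ is complete and is not purely $1$-unrectifiable.
\end{enumerate}
Then there is $r>0$ such that any two points $p,q$ with $d(p,q)\le r$ are joined by a curve of length at most $16L(L+1)\,d(p,q)$.
\end{theorem}

Since the hypotheses are scale invariant, $r$ must depend on $X$. The proof uses a selection lemma.

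\begin{lemma}\label{lem:selection}
Let $E\subset\mathbb R$ be compact, let $\Gamma\colon E\to X(n)$ be $L$-Lipschitz, and let $p\in\Gamma(\min E)$. There is an $L$-Lipschitz map $\alpha\colon E\to X$ with $\alpha(\min E)=p$ and $\alpha(t)\in\Gamma(t)$ for all $t\in E$.
\end{lemma}

\begin{proof}
On a finite subset of $E$ containing $\min E$, choose nearest points successively from left to right. The general case follows from the compactness of $\prod_{t\in E}\Gamma(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasiconvex}]
Embed $X$ isometrically in a Banach space. In that space there is a curve $\gamma\colon[0,\ell]\to\ell^\infty(X)$, parametrized by arclength, and there is a compact set $E\subset[0,\ell]$, such that $\gamma(E)\subset X$ and $\mathcal H^1(\gamma(E))>0$. In case (i) we take $E=[0,\ell]$. In case (ii), completeness gives a Lipschitz map from a compact subset of $\mathbb R$ into $X$ whose image has positive measure. Extend it affinely across the gaps, reparametrize by arclength, and let $E$ be the preimage of the original image.

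Almost every $t\in E$ is a density point of $E$ at which the metric derivative $\lim_{s\to t}\|\gamma(s)-\gamma(t)\|/|s-t|$ equals $1$; see~\cite[Theorem 4.1.6]{AmbrosioTilli}. The images of these points form a set of positive measure. So we can choose $m-1$ of them, $t_1,\dots,t_{m-1}$, with distinct images $c_i=\gamma(t_i)$. Choose $r>0$ so small that the following holds for every $\delta\in(0,r]$, with $\rho=(L+1)\delta$. The points $c_i$ are more than $20\rho$ apart, and for each $i$ there is $b_i\in E\cap[t_i+3\rho,t_i+4\rho]$ with
\begin{equation}\label{eq:density}
d(\gamma(b_i),c_i)>2\rho,\qquad\mathcal H^1([t_i,b_i]\setminus E)\le\frac{\delta}{4L}.
\end{equation}

Let $d(p,q)\le\delta\le r$. At most one $c_i$ lies in $B(p,10\rho)$. Let $P$ consist of $m-2$ of the points $c_i$ outside this ball, and fix $i$ with $c_i\in P$. Put $E'=E\cap[t_i,b_i]$. Lemma~\ref{lem:deformation} applies with $n=2$, $Y=\{p,q\}$, and $Z=P\cup\gamma(E')$. Define $\Gamma(t)=H(Y,\gamma(t))$ for $t\in E'$. Then $\Gamma(t_i)=\{p,q\}$, and $\Gamma(b_i)$ is a singleton because $\dist(\gamma(b_i),P)>2\rho$. The gaps of $E'$ are shorter than $\delta$, so Lemma~\ref{lem:deformation}(d) implies that $\Gamma$ is $L$-Lipschitz.

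Lemma~\ref{lem:selection} provides selections of $\Gamma$ that start at $p$ and at $q$, and they agree at $b_i$. Follow the first, then follow the second backward, and multiply the parameter by $L$. The result is a $1$-Lipschitz map $\alpha\colon F\to X$ on a compact set $F\subset[0,8L\rho]$, with $\min F=0$, $\alpha(0)=p$, and $\alpha(\max F)=q$. By~\eqref{eq:density}, the gaps of $F$ have total length at most $\delta/2$. In case (i) there are no gaps, and taking $\delta=d(p,q)$ completes the proof.

In case (ii) we fill the gaps by a standard iteration. Let $M=16L(L+1)$ and
\[
\psi(t)=M^{-1}\mathcal H^1([0,t]\cap F)+\mathcal H^1([0,t]\setminus F).
\]
Then $\psi(\max F)\le\delta$, the function $\psi$ preserves the lengths of gaps, and $\alpha\circ\psi^{-1}$ is $M$-Lipschitz on $\psi(F)$. Extend the latter map by the constant $q$ to $[\psi(\max F),\delta]$. We have proved the following statement.

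\smallskip
\emph{If $d(p,q)\le\delta\le r$, there is an $M$-Lipschitz map into $X$, defined on a compact subset of $[0,\delta]$, that sends $0$ to $p$ and $\delta$ to $q$. The gaps of its domain have total length at most $\delta/2$, and the endpoints of a gap of length $\delta'$ are sent to points at distance at most $\delta'$.}
\smallskip

Start with $\delta=d(p,q)$, apply this statement to every gap, and repeat. Each stage extends the previous map, keeps the Lipschitz constant $M$, and at least halves the total length of the gaps. We obtain an $M$-Lipschitz map on a dense subset of $[0,\delta]$. Since $X$ is complete, it extends to a curve from $p$ to $q$ of length at most $M\delta$.
\end{proof}

\begin{remark}
The conclusion of Theorem~\ref{thm:quasiconvex} implies (i) unless $X$ is uniformly discrete, so hypothesis (i) is essentially necessary.

The theorem fails for $m\le2$. The set $[0,1]\cup\{-1/j\colon j\in\mathbb N\}$, like any subset of $\mathbb R$, has the $1$-Lipschitz retractions $A\mapsto\{\max A\}$ and $A\mapsto\{\min A,\max A\}$.

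Completeness cannot be dropped from (ii). The kernel of a nonzero $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ is dense, has positive outer measure, and contains no interval. Being a subgroup of $\mathbb R$, it has the LCP by~\cite[Corollary 4.3]{Kovalev2021}.
\end{remark}

Without rectifiability we can still control the diameters of connecting curves. The next result applies in particular to homeomorphic images of $\mathbb R^d$, and so answers~\cite[Question 7.3]{Kovalev2021}. The analogous statement for spaces with a Lipschitz mixer is~\cite[Proposition 3.2]{KovalevMixers}.

\begin{proposition}\label{prop:turning}
If $X$ is path-connected and admits an $L$-Lipschitz retraction $X(4)\to X(3)$, then any two points $p,q$ are joined by a curve of diameter at most $14(L+1)\,d(p,q)$.
\end{proposition}

\begin{proof}
Let $\delta=d(p,q)>0$ and $\rho=(L+1)\delta$. If $\diam X\le14\rho$, any curve from $p$ to $q$ will do. Otherwise there is $z_0$ with $d(z_0,p)>7\rho$, and there is a curve $z\colon[0,1]\to B(z_0,3\rho)$ with $z(0)=z_0$ and $d(z(1),z_0)=3\rho$. Apply Lemma~\ref{lem:deformation} with $n=2$, $Y=\{p,q\}$, $Z=z([0,1])$, and $P=\{z_0\}$. Then $\Gamma(t)=H(Y,z(t))$ is a continuous path in $X(2)$ from $\{p,q\}$ to a singleton.

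Let $t_0$ be the first time at which $\Gamma$ is a singleton. Ordered pairs of distinct points form a two-sheeted covering of $X(2)\setminus X(1)$. Hence on $[0,t_0)$ the path $\Gamma$ splits into two curves that start at $p$ and at $q$. Both converge to the point of $\Gamma(t_0)$. Together they join $p$ to $q$ within distance $\rho$ of $\{p,q\}$, so their union has diameter at most $2\rho+\delta$.
\end{proof}

\section{Questions and remarks}\label{sec:questions}

\begin{question}
What is the infimum of the exponents $a$ for which $u(X)\le C_a\Lambda(X)^a$ holds in all metric spaces?
\end{question}

By Theorem~\ref{thm:main} and Example~\ref{ex:cubic}, it lies between $3$ and $5$. Proposition~\ref{prop:chains} gives the sharp exponent $3$ when nearby points can be joined by fine chains without long detours. The two additional powers come from Lemma~\ref{lem:bridge}, which loses one factor of $L$ in the step size of a chain and another in its diameter.

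\begin{question}
Which non-closed subsets of $\mathbb R$ have the LCP? In particular, does $\mathbb R\setminus\mathbb Q$ have it?
\end{question}

A Lipschitz retraction extends to the completion, so the closure of such a set must satisfy condition (c) of Theorem~\ref{thm:linear}. The difficulty lies in keeping the values of the retraction inside the set.

\end{document}
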